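\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\secref}[1]{Sect.~\ref{#1}}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\ul}{\underline}
\nc{\ol}{\overline}
\nc{\BA}{{\mathbb A}}
\nc{\BG}{{\mathbb G}}
\nc{\BP}{{\mathbb P}}
\nc{\bA}{{\mathbf A}}
\nc{\bC}{{\mathbf C}}
\nc{\bE}{{\mathbf E}}
\nc{\bM}{{\mathbf M}}
\nc{\CF}{{\mathcal F}}
\nc{\CG}{{\mathcal G}}
\nc{\CK}{{\mathcal K}}
\nc{\CO}{{\mathcal O}}
\nc{\CP}{{\mathcal P}}
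\nc{\CQ}{{\mathcal Q}}
\nc{\CR}{{\mathcal R}}
\nc{\CZ}{{\mathcal Z}}
\nc{\LG}{{\mathfrak L}(G)}
\nc{\Gr}{{\on{Gr}}}
\nc{\Ran}{{\on{Ran}}}
\nc{\Germ}{{\on{Germ}}}
\nc{\Dmod}{\on{D}}
\nc{\Funct}{\on{Funct}}
\nc{\FFunct}{\on{Funct}^{\on{fact}}}
\nc{\CHom}{{\mathcal H}om}
\nc{\Vect}{\on{Vect}}
\nc{\Spec}{\on{Spec}}
\nc{\Tot}{\on{Tot}}
\nc{\ins}{\on{ins}}
\nc{\ev}{\on{ev}}
\nc{\pt}{{\on{pt}}}
\nc{\mmod}{\text{-}\mathbf{mod}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[A short proof of full faithfulness]{Loop group actions and factorization: \\
a short proof of full faithfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

We give a short proof of the theorem of Chen, Fu, Gaitsgory and Yang \cite{CFGY} that equivariant
functors between categorical representations of a loop group are the same as functors between the
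associated factorization module categories over the affine Grassmannian.

\ssec{Why should there be a short proof?}

\sssec{}

Fix a connected reductive group $G$, a smooth curve $X$ and a point $x_0\in X$. Write $\LG$ for the loop
group at $x_0$ and $K_N$ for its $N$-th congruence subgroup. By letting the points of the
Beilinson--Drinfeld Grassmannian collide with $x_0$, one obtains a functor
$$\Phi:\LG\mmod\to \Dmod(\Gr)\mmod^{\on{fact}}_{x_0}.$$
The theorem in question (\thmref{t:ff} below) asserts that $\Phi$ is fully faithful.

\sssec{}

A functor between categories of D-modules is given by a kernel. If the functor respects factorization,
its kernel lives on pairs of bundles that agree away from $x_0$, and it does not change when both bundles
are modified away from $x_0$. So the kernel depends on two things: the relative position of the bundles at
$x_0$, and the \emph{germ} of the first bundle at $x_0$.

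\medskip

Equivariant functors correspond to kernels that depend on the relative position alone. Hence, what one has
to prove is that \emph{every D-module on the space of germs is constant}.

\sssec{}

The space of germs of level $N$ has many more families than $\LG/K_N$, because poles are allowed to run
into $x_0$. It turns out to be a homogeneous space $\CG/\CK_N$. Here $\CG$ is the group of rational maps
$g:\BP^1\dashrightarrow G$ with $g(\infty)=1$, and $\CK_N$ consists of those that are regular at $t=0$ and
congruent to $1$ modulo $t^N$.

\medskip

Now consider the substitution
\begin{equation} \label{e:subst intro}
g(t)\mapsto g(t+s\cdot t^{-N}), \qquad s\in \BA^1.
\end{equation}
For $s=0$ it is the identity. For $s\neq 0$ the function $t+s\cdot t^{-N}$ has a pole of order $N$ at $0$,
so the substitution sends \emph{all} of $\CG$ into $\CK_N$. Thus a single family exhibits the whole of
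$\CG/\CK_N$ as a limit of its base point. This forces the global sections of any D-module to agree with its
fiber at the base point, and by homogeneity with its fiber at any point. So the D-module is constant.

\ssec{What does the proof rely on?}

\sssec{}

From \cite{CFGY} we take only the definitions. We use the general formalism of D-modules and of group
actions on categories, Beauville--Laszlo gluing, and the ind-properness of the affine Grassmannian.

\sssec{}

Two further published results are quoted, each at one place: invariants and coinvariants for $\LG$ agree
(\secref{sss:inv}), and $G$-bundles on a curve admit Borel reductions \'etale-locally on the base
(\secref{sss:DS}). Neither involves factorization.

\ssec{Comparison with earlier work}

\sssec{}

The only other proof known to us is the original one. It first converts the problem into one about
factorization modules over $\omega_\Gr$, using a theory of restriction of factorization module categories
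\cite[Sect.~3 and Appendix~C]{CFGY}. It then reduces to ``almost trivial'' actions by means of geometric
class field theory, a fusion argument and toric localization \cite[Sects.~7--9]{CFGY}, and from there to
trivial actions by Koszul duality \cite[Sects.~4--5]{CFGY}. Trivial actions are handled by computing a monad
with the help of the global contractibility theorem \cite[Sect.~6]{CFGY}.

\medskip

None of these steps is needed here, and all $G$ and all actions are treated at once. The homological
contractibility of $\CG$, a statement of the type proved in \cite{Ga1}, comes out as a by-product (combine
\thmref{t:const} and \lemref{l:p ff}).

\sssec{}

Several ideas are borrowed. The closest precursor of \eqref{e:subst intro} is in \cite[Sect.~8]{CFGY}, where
the pole of a polynomial loop is moved off $x_0$ by the translation $g(t)\mapsto g(t-s)$. The advantage of
\eqref{e:subst intro} is that it applies to all rational maps simultaneously, including families with moving
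poles, and that it lands in a congruence subgroup.

\medskip

The use of the big cell to treat rational maps to $G$ as maps to an affine space is familiar from
\cite{Ga1}. Prestacks of generically defined data are studied in \cite{Ba}. The passage from $X$ to the line
by an \'etale coordinate is also used in \cite{CFGY}, and in \cite{Bogd}, which proves a spectral analog of
the theorem.

\ssec{Structure of the paper}

\sssec{}

\secref{s:background} collects the background. In \secref{s:statement} we state the theorem and reduce it to
a question about ind-schemes of ind-finite type.

\sssec{}

In \secref{s:kernels} we introduce the space of germs, state \thmref{t:germs} about D-modules on it, and deduce
\thmref{t:ff}.

\sssec{}

In \secref{s:rational} we identify the space of germs with $\CG/\CK_N$. In \secref{s:key} we apply
\eqref{e:subst intro}. This last section can be read directly after Sects.~\ref{ss:Dmod} and \ref{ss:rational}.

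\ssec{Conventions and notation}

\sssec{}

The ground field $k$ is algebraically closed of characteristic $0$. DG categories are presentable, and
functors between them preserve colimits. We write $\CHom$ for complexes of morphisms.

\sssec{}

A \emph{test scheme} is an affine scheme of finite type over $k$, and a \emph{prestack} is a presheaf of
spaces on test schemes. Our $G$-bundles are right torsors, and trivializations are thought of as sections.

\section{Background} \label{s:background}

In this section we list the standard facts to be used, and we write out the definition of a functor between
factorization module categories.

\ssec{D-modules with coefficients} \label{ss:Dmod}

\sssec{}

For a prestack $\CZ$ and a DG category $\bE$, set
$$\Dmod(\CZ;\bE):=\lim_{S\to \CZ}\, \Dmod(S)\otimes \bE,$$
the limit being taken over test schemes along $!$-pullbacks. For $e\in \bE$, let $e_\CZ$ be its pullback along
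$\CZ\to \pt$. We call such objects \emph{constant}.

\sssec{}

We use the following properties; see \cite{GR1} and \cite[Chapters 3--4]{GR2}.

\begin{itemize}

\item[(D1)] $\Dmod(-;\bE)$ takes colimits of prestacks to limits, and
$$\Dmod(\CZ_1\times \CZ_2;\bE)\simeq \Dmod(\CZ_1;\Dmod(\CZ_2;\bE)).$$
For an ind-scheme $Y$ of ind-finite type, $\Dmod(Y;\bE)\simeq \Dmod(Y)\otimes \bE$.

\smallskip

\item[(D2)] $\Dmod(-;\bE)$ satisfies fppf descent. So it inverts maps that become isomorphisms after fppf
sheafification.

\smallskip

\item[(D3)] For a test scheme $S$, the assignment $Y\mapsto \Dmod(Y)$ is a symmetric monoidal functor from
correspondences of ind-schemes of ind-finite type over $S$ to $\Dmod(S)$-module categories, compatible with
base change in $S$. A correspondence $Y\xleftarrow{a}Y''\xrightarrow{b}Y'$ acts by $b_*\circ a^!$. If $i$ is an
ind-proper monomorphism, then $i_*$ is fully faithful with right adjoint $i^!$.

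\smallskip

\item[(D4)] On any $\Dmod(S)$-module category, the $!$-restrictions to the strata of a finite stratification
of $S$ are jointly conservative.

\end{itemize}

\medskip

For $\bE=\Vect$, (D2) is \cite[Corollary 3.2.6]{GR1}. To allow coefficients, recall that the fppf topology is
generated by Zariski covers and finite flat covers. Descent for the former follows from the Mayer--Vietoris
triangle. For the latter, the totalization becomes a colimit upon passing to left adjoints, and so it commutes
with $-\otimes \bE$.

\ssec{Actions of the loop group}

\sssec{} \label{sss:loop}

By definition, $\LG\mmod$ is the 2-category of modules over $\Dmod(\LG)$, which is monoidal under convolution;
see \cite{Be}. As a left module and as a right module over itself, respectively,
\begin{equation} \label{e:colim}
\Dmod(\LG)\simeq \colim_{N\geq 1}\, \Dmod(\LG/K_N), \qquad
\Dmod(\LG)\simeq \colim_{N\geq 1}\, \Dmod(K_N\backslash \LG).
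\end{equation}

For $N\geq 1$ the group $K_N$ is pro-unipotent. Hence, for $\bC\in \LG\mmod$, the invariants $\bC^{K_N}$ form a
full subcategory of $\bC$. Evaluation on $\delta_1$ is an equivalence
\begin{equation} \label{e:Frob}
\Funct_{\LG}(\Dmod(\LG/K_N),\bC)\xrightarrow{\sim} \bC^{K_N}.
\end{equation}

\sssec{} \label{sss:inv}

Since $G$ is reductive, there is an equivalence $\bC_{\LG}\simeq \bC^{\LG}$ between coinvariants and
invariants, functorial in $\bC\in \LG\mmod$; see \cite[Theorem D.1.4(b)]{Ga2}. In particular, the formation of
coinvariants commutes with limits.

\ssec{Factorization module categories and functors between them}

The definitions are those of \cite[Appendix C]{CFGY} and \cite[Appendix C]{GLC2}. Everything is unital.

\sssec{}

For a test scheme $S$, let $\Ran(S)$ be the poset of finite, possibly empty, subsets $\ul{x}\subset X(S)$. Let
$\Ran_{x_0}(S)$ consist of the subsets $\ul{y}$ that contain the constant map $x_0$. Two subsets are
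\emph{disjoint} if their graphs in $S\times X$ do not meet.

\medskip

A factorization category $\bA$ consists of $\Dmod(S)$-module categories $\bA_{\ul{x}}$, compatible with base
change, functors $\ins:\bA_{\ul{x}}\to \bA_{\ul{x}'}$ for $\ul{x}\subseteq \ul{x}'$, and equivalences
$$\bA_\emptyset\simeq \Dmod(S), \qquad
\bA_{\ul{x}_1}\underset{\Dmod(S)}\otimes \bA_{\ul{x}_2}\simeq \bA_{\ul{x}_1\sqcup \ul{x}_2}$$
for disjoint $\ul{x}_1,\ul{x}_2$. A factorization $\bA$-module category $\bM$ at $x_0$ consists likewise of
categories $\bM_{\ul{y}}$ for $\ul{y}\in \Ran_{x_0}(S)$, functors $\ins$, and action equivalences
\begin{equation} \label{e:act}
\bA_{\ul{x}}\underset{\Dmod(S)}\otimes \bM_{\ul{y}}\simeq \bM_{\ul{x}\sqcup \ul{y}}.
\end{equation}
All these data are homotopy-coherent.

\medskip

A morphism $F:\bM\to \bM'$ is a system of $\Dmod(S)$-linear functors
$F_{\ul{y}}:\bM_{\ul{y}}\to \bM'_{\ul{y}}$ that commutes coherently with base change, with $\ins$, and with the
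action. Denote the DG category of morphisms by $\FFunct(\bM,\bM')$.

\begin{rem}
Nothing changes if $F$ is only required to commute with $\ins$ laxly. Indeed, by (D4), the invertibility of the
2-morphism attached to $\ul{y}\subseteq \ul{y}'$ can be checked on strata over which
$\ul{y}'=\ul{x}\sqcup \ul{y}$. There, compatibility with the action identifies it with the identity of
$\ins\otimes F_{\ul{y}}$.
\end{rem}

\sssec{}

We now spell out the word ``coherently'' in the definition of a morphism. As always, natural transformations
are computed by a totalization over chains of arrows, and maps of modules by a totalization over the bar
construction.

\medskip

Let $\CR_n(S)$ be the poset of pairwise disjoint tuples
$$z=(\ul{x}_1,\dots,\ul{x}_n,\ul{y}), \qquad \ul{x}_i\in \Ran(S),\quad \ul{y}\in \Ran_{x_0}(S),$$
and write $|z|$ for the union of the entries of $z$. This is a simplicial object in $n$: the $0$-th face deletes
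$\ul{x}_1$, the other faces merge adjacent entries, and the degeneracies insert an empty $\ul{x}_i$. Let
$\CR_{n,p}(S)$ be the set of chains $\sigma=(z_0\subseteq \dots\subseteq z_p)$ in $\CR_n(S)$.

\sssec{} \label{sss:limit}

With this notation,
\begin{equation} \label{e:limit}
\FFunct(\bM,\bM')=\underset{n,p}{\Tot}\ \lim_{\sigma:S\to \CR_{n,p}}\,
\Funct_{\Dmod(S)}(\bM_{|z_0|},\bM'_{|z_p|}),
\end{equation}
where we have used \eqref{e:act} to write $\bM_{|z|}$ in place of
$\bA_{\ul{x}_1}\otimes \dots\otimes \bA_{\ul{x}_n}\otimes \bM_{\ul{y}}$. The transition functors are composed of
the following:

\begin{itemize}
\item[(a)] base change in $S$;
\item[(b)] precomposition with $\ins$, for the face that deletes $z_0$;
\item[(c)] postcomposition with $\ins$, for the face that deletes $z_p$;
\item[(d)] $F\mapsto \ins\otimes F$, for the face that deletes $\ul{x}_1$. Here
$\ins:\bA_{\ul{x}}\to \bA_{\ul{x}'}$, where $\ul{x}$ and $\ul{x}'$ are the first entries of $z_0$ and $z_p$.
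\end{itemize}

The remaining faces and all the degeneracies act as the identity.

\section{Statement of the theorem} \label{s:statement}

In this section we recall the functor $\Phi$, state the theorem, and reduce it to representations of a special
form.

\ssec{The functor \texorpdfstring{$\Phi$}{Phi}}

\sssec{}

For $\ul{x}\in \Ran(S)$, let $\Gr_{\ul{x}}\to S$ be the Beilinson--Drinfeld Grassmannian. Its points over
$S'\to S$ are pairs $(\CP,\alpha)$, where $\CP$ is a $G$-bundle on $S'\times X$ and $\alpha$ is a section of $\CP$
off the graph of $\ul{x}$. It is ind-proper over $S$; see \cite[Lecture III]{Zhu}.

\medskip

For $\ul{y}\in \Ran_{x_0}(S)$ and $1\leq N\leq \infty$, let $\Gr^N_{\ul{y}}$ classify triples
$(\CP,\alpha,\epsilon)$, where $(\CP,\alpha)\in \Gr_{\ul{y}}$ and $\epsilon$ is a section of $\CP$ over the divisor
$S'\times (N\cdot x_0)$. For $N=\infty$ we mean the formal completion along $S'\times x_0$.

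\medskip

Regluing at $x_0$ (see \cite{BL}) defines a right action of $\LG$ on $\Gr^\infty_{\ul{y}}$. We have
$$\Gr^N_{\ul{y}}=\Gr^\infty_{\ul{y}}/K_N, \qquad \Gr^N_{\{x_0\}}=\LG/K_N.$$

\sssec{}

By a \emph{module space} $Y$ we mean a system of ind-schemes $Y_{\ul{y}}\to S$, compatible with base change,
together with maps $Y_{\ul{y}}\to Y_{\ul{y}'}$ for $\ul{y}\subseteq \ul{y}'$ and isomorphisms
$$\Gr_{\ul{x}}\underset{S}\times Y_{\ul{y}}\simeq Y_{\ul{x}\sqcup \ul{y}},$$
compatible with each other and with the corresponding structures on $\Gr$. Each $\Gr^N$ is a module space.

\medskip

Passing to D-modules, with $\ins$ given by $*$-pushforward, we get the factorization category $\Dmod(\Gr)$ and
its factorization module categories $\Dmod(\Gr^N)$. For $N=\infty$ the category
$\Dmod(\Gr^\infty_{\ul{y}})$ is the colimit of the $\Dmod(\Gr^N_{\ul{y}})$ under $*$-pullbacks; it is compactly
generated, hence dualizable.

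\sssec{}

The action of $\LG$ on $\Gr^\infty$ respects the structure of module space. So we can define
$$\Phi:\LG\mmod\to \Dmod(\Gr)\mmod^{\on{fact}}_{x_0}, \qquad
\Phi(\bC)_{\ul{y}}:=\Dmod(\Gr^\infty_{\ul{y}})\underset{\Dmod(\LG)}\otimes \bC.$$
Note that $\Phi(\bC)_{\{x_0\}}=\bC$. The following is the main theorem of \cite{CFGY}.

\begin{thm} \label{t:ff}
The functor $\Phi$ is fully faithful. That is, for all $\bC_1,\bC_2\in \LG\mmod$, it induces an equivalence
\begin{equation} \label{e:ff}
\Funct_{\LG}(\bC_1,\bC_2)\to \FFunct(\Phi(\bC_1),\Phi(\bC_2)).
\end{equation}
\end{thm}

\ssec{Reduction to finite level}

\begin{lem} \label{l:reduction}
It suffices to prove that \eqref{e:ff} is an equivalence for
\begin{equation} \label{e:special}
\bC_1=\Dmod(\LG/K_N), \qquad \bC_2=\Dmod(\LG/K_{N'})\otimes \bE,
\end{equation}
where $1\leq N,N'<\infty$ and $\bE$ is a DG category.
\end{lem}

\begin{proof}
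The functor $\bC\mapsto \Phi(\bC)_{\ul{y}}=(\Dmod(\Gr^\infty_{\ul{y}})\otimes \bC)_{\LG}$ commutes with colimits
and with tensoring by DG categories. It also commutes with limits, by \secref{sss:inv} and the dualizability of
$\Dmod(\Gr^\infty_{\ul{y}})$. In view of \eqref{e:limit}, both sides of \eqref{e:ff} therefore take colimits in
$\bC_1$ and limits in $\bC_2$ to limits. Moreover, replacing $\bC_1$ by $\bC_1\otimes \bE$ applies
$\Funct(\bE,-)$ to both sides.

\medskip

By the bar resolution, any $\bC_1$ is a colimit of free modules $\Dmod(\LG)\otimes \bE$. By \eqref{e:colim}, we
may thus take $\bC_1$ as in \eqref{e:special}. By the cobar resolution, any $\bC_2$ is a limit of cofree modules
$\Funct(\Dmod(\LG),\bE)$. By \eqref{e:colim}, Verdier duality and inversion on $\LG$, such a module is
$$\lim_{N'}\, \Funct(\Dmod(K_{N'}\backslash \LG),\bE)\simeq \lim_{N'}\, \Dmod(\LG/K_{N'})\otimes \bE.$$
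So we may take $\bC_2$ as in \eqref{e:special} as well.
\end{proof}

\sssec{}

From now on, levels are finite unless stated otherwise, and $\bC_1,\bC_2$ are as in \eqref{e:special}. Tensoring
with $\Dmod(\LG/K_N)$ over $\Dmod(\LG)$ amounts to taking $K_N$-coinvariants. Hence
$$\Phi(\bC_1)=\Dmod(\Gr^N), \qquad \Phi(\bC_2)=\Dmod(\Gr^{N'})\otimes \bE.$$

Consider the functor
$$\ev:\FFunct(\Dmod(\Gr^N),\Dmod(\Gr^{N'})\otimes \bE)\to \bC_2, \qquad F\mapsto F_{\{x_0\}}(\delta_1).$$
Its composition with \eqref{e:ff} is the equivalence \eqref{e:Frob} onto $\bC_2^{K_N}$. So \thmref{t:ff} follows
from:

\begin{prop} \label{p:ev}
The functor $\ev$ is fully faithful with essential image $\bC_2^{K_N}$.
\end{prop}

\section{A reformulation: D-modules on the space of germs} \label{s:kernels}

In this section we state \thmref{t:germs} and deduce \propref{p:ev} from it.

\ssec{The space of germs}

\sssec{}

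Let $Y$ be a module space of ind-finite type. Let $Y_{n,p}(S)$ be the set of pairs $(\sigma,m)$, where
$\sigma=(z_0\subseteq \dots\subseteq z_p)\in \CR_{n,p}(S)$ and $m$ is a section of $Y_{|z_0|}\to S$.

\medskip

This is a bisimplicial prestack. The face that deletes $z_0$ pushes $m$ along $Y_{|z_0|}\to Y_{|z_1|}$. The face
that deletes $\ul{x}_1$ forgets the component of $m$ in $\Gr_{\ul{x}_1}$. The other faces and the degeneracies do
not change $m$. Set
$$[Y]:=\colim_{n,p}\, Y_{n,p}.$$
Informally, $[Y]$ is obtained from $Y$ by forgetting $\ul{y}$ and all modifications that stay away from $x_0$.
By (D1),
\begin{equation} \label{e:D of germs}
\Dmod([Y];\bE)\simeq \underset{n,p}{\Tot}\ \lim_{\sigma:S\to \CR_{n,p}}\, \Dmod(Y_{|z_0|})\otimes \bE,
\end{equation}
where all transition functors are $!$-pullbacks.

\sssec{}

The following will be proved in Sects.~\ref{s:rational} and \ref{s:key}.

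\begin{thm} \label{t:germs}
For $N\geq 1$ and any DG category $\bE$, the pullback functor $\bE\to \Dmod([\Gr^N];\bE)$ is an equivalence.
\end{thm}

\ssec{Factorization functors as kernels}

\sssec{}

Let
$$W_{\ul{y}}\subset \Gr^N_{\ul{y}}\underset{S}\times \Gr^{N'}_{\ul{y}}$$
be the subfunctor of pairs $((\CP,\alpha,\epsilon),(\CP',\alpha',\epsilon'))$ for which the isomorphism
$\CP\to \CP'$ that sends $\alpha$ to $\alpha'$ extends over $X-x_0$. By Beauville--Laszlo gluing, the map
$(m,\gamma)\mapsto (m,m\cdot \gamma)$ induces an isomorphism
\begin{equation} \label{e:twisted}
\Gr^\infty_{\ul{y}}\overset{K_N}\times (\LG/K_{N'})\simeq W_{\ul{y}}.
\end{equation}

\sssec{}

We note three properties of $W$.

\begin{itemize}

\item[(W1)] The inclusion of $W_{\ul{y}}$ is an ind-proper monomorphism, and it is an equality for
$\ul{y}=\{x_0\}$. Indeed, $W_{\ul{y}}$ is the preimage of the analogous subfunctor of
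$\Gr_{\ul{y}}\times_S \Gr_{\ul{y}}$. That subfunctor is a twisted product of $\Gr_{\ul{y}}$ with $\Gr_{\{x_0\}}$, and
so is ind-proper over $S$.

\smallskip

\item[(W2)] $W$ is a module space: $W_{\ul{x}\sqcup \ul{y}}=\Gr_{\ul{x}}\times_S W_{\ul{y}}$, with $\Gr_{\ul{x}}$
embedded diagonally. Indeed, $\CP\to \CP'$ extends across the graph of $\ul{x}$ exactly when the two components in
$\Gr_{\ul{x}}$ coincide.

\smallskip

\item[(W3)] For $\ul{y}\subseteq \ul{y}'$, the preimage of $\Gr^N_{\ul{y}}$ under the first projection
$W_{\ul{y}'}\to \Gr^N_{\ul{y}'}$ is $W_{\ul{y}}$. Indeed, $x_0\in \ul{y}$, so if $\alpha$ is regular off the graph of
$\ul{y}$, then so is $\alpha'$.

\end{itemize}

\begin{prop} \label{p:kernels}
There is an equivalence
$$\FFunct(\Dmod(\Gr^N),\Dmod(\Gr^{N'})\otimes \bE)\simeq \Dmod([W];\bE),$$
under which $\ev$ becomes the $!$-pullback along
$$\{1\}\times \LG/K_{N'}\subset W_{\{x_0\}}\to [W].$$
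\end{prop}

The proof occupies the rest of this subsection.

\sssec{}

In the category of correspondences over $S$ every object is self-dual, so the internal Hom from $Y_1$ to $Y_2$ is
$Y_1\times_S Y_2$. A symmetric monoidal functor preserves internal Homs out of dualizable objects, along with their
compositions and tensor products. By (D3), the diagram in \eqref{e:limit} is therefore obtained by applying
$\Dmod(-)\otimes \bE$ to a diagram of correspondences, whose terms are
$$\Pi_\sigma:=\Gr^N_{|z_0|}\underset{S}\times \Gr^{N'}_{|z_p|}.$$

The transition functors (a)--(d) of \secref{sss:limit} come from correspondences
$\Pi_\sigma\xleftarrow{a}\Pi\xrightarrow{b}\Pi_{\sigma'}$ of the following form:

\begin{itemize}
\item[(a)] $b$ is the identity, and $a$ is the base change of a map $S'\to S$;
\item[(b)] $b$ is the identity, and $a$ is an inclusion in the first factor;
\item[(c)] $a$ is the identity, and $b$ is an inclusion in the second factor;
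\item[(d)] $\Pi=\Gr_{\ul{x}}\times_S \Pi_\sigma$, the map $a$ is the projection, and $b$ is induced by the diagonal
$\Gr_{\ul{x}}\to \Gr_{\ul{x}}\times_S \Gr_{\ul{x}'}$.
\end{itemize}

In each case $b$ is a monomorphism. Correspondences with this property are closed under composition and have no
non-trivial automorphisms. So they form an \emph{ordinary} category, and a map between diagrams in it requires no
higher coherence data.

\sssec{}

Let $i_\sigma:W_\sigma:=W_{|z_0|}\to \Pi_\sigma$ be the inclusion. It is an ind-proper monomorphism by (W1). In all
four cases, $b$ identifies $a^{-1}(W_\sigma)$ with $W_{\sigma'}$. This is clear for (a) and (c), it is (W3) for (b),
and it is (W2) for (d). The resulting maps $W_{\sigma'}\to W_\sigma$ are those used to define $[W]$.

\medskip

Thus the $i_\sigma$ form a map of diagrams of correspondences. The fully faithful functors $(i_\sigma)_*$ then form a
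map from the diagram \eqref{e:D of germs} for $W$ to the diagram \eqref{e:limit}. In the limit we get a fully faithful
functor
$$\Dmod([W];\bE)\to \FFunct(\Dmod(\Gr^N),\Dmod(\Gr^{N'})\otimes \bE).$$
Its essential image consists of the compatible systems of kernels $(\CF_\sigma)$ in which each $\CF_\sigma$ is
\emph{supported on $W_\sigma$}, meaning that $(i_\sigma)_*\,i_\sigma^!(\CF_\sigma)\to \CF_\sigma$ is an isomorphism.

\sssec{}

We claim that every compatible system has this property. We have just seen that the transition functors preserve it.
Each $\CF_\sigma$ is the image under a transition functor of a kernel $\CF_{\ul{y}}$ with $n=p=0$, so it is enough to
consider the latter.

\medskip

By (D4), we may replace $S$ by the strata of a stratification. So we may assume that every element of $\ul{y}$ is
either equal to $x_0$ or disjoint from it, i.e., $\ul{y}=\ul{x}\sqcup \{x_0\}$. The two faces of
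$(\ul{x},\{x_0\})\in \CR_{1,0}(S)$ show that $\CF_{\ul{y}}$ is the image of $\CF_{\{x_0\}}$ under the functor (d). For
$\CF_{\{x_0\}}$ the support condition is vacuous by (W1). This proves the claim.

\medskip

Finally, the value of a functor on $\delta_1$ is the $!$-restriction of its kernel to the fiber over $1$. This gives
the description of $\ev$. \qed

\ssec{The implication \texorpdfstring{\thmref{t:germs} $\Rightarrow$ \thmref{t:ff}}{between the two theorems}}

\sssec{}

Write $\LG/K_{N'}$ as an increasing union of $K_N$-stable closed subschemes $Z_r$ of finite type. Choose
$N_r\geq N$ so that $K_N$ acts on $Z_r$ through the unipotent group $H_r:=K_N/K_{N_r}$. By \eqref{e:twisted}, $W$ is
the union of the module spaces
$$W^r:=(\Gr^{N_r}\times Z_r)/H_r,$$
and so $\Dmod([W];\bE)\simeq \lim_r \Dmod([W^r];\bE)$.

\sssec{}

Apply descent along the $H_r$-torsor $\Gr^{N_r}\times Z_r\to W^r$ in each term of \eqref{e:D of germs}, and
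interchange the limits. We get
$$\Dmod([W^r];\bE)\simeq \Tot\, \Dmod\bigl([\Gr^{N_r}];\Dmod(H_r^\bullet\times Z_r)\otimes \bE\bigr).$$
By \thmref{t:germs}, applied term by term, pullback along the projection $[W^r]\to H_r\backslash Z_r$ to the quotient
stack is therefore an equivalence
$$(\Dmod(Z_r)\otimes \bE)^{H_r}=\Tot\, \bigl(\Dmod(H_r^\bullet\times Z_r)\otimes \bE\bigr)
\xrightarrow{\sim} \Dmod([W^r];\bE).$$

The composition $\{1\}\times Z_r\to [W^r]\to H_r\backslash Z_r$ is the quotient map. Hence restriction to
$\{1\}\times Z_r$ identifies $\Dmod([W^r];\bE)$ with the full subcategory of $K_N$-invariant objects in
$\Dmod(Z_r)\otimes \bE$.

\sssec{}

Passing to the limit over $r$ and using \propref{p:kernels}, we find that $\ev$ is an equivalence onto
$\bC_2^{K_N}$. This is \propref{p:ev}, and \thmref{t:ff} follows. \qed

\section{Proof of \texorpdfstring{\thmref{t:germs}}{the theorem on germs}: reduction to rational maps}
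\label{s:rational}

In this section we show that $[\Gr^N]$ is a homogeneous space for a group of rational maps. We fix $N\geq 1$.

\ssec{The group of based rational maps} \label{ss:rational}

\sssec{}

Let $t$ be the coordinate on $\BP^1$. For a test scheme $S$, let $\CG(S)$ be the group of maps to $G$ that are defined
on an open neighborhood of $S\times \infty$ in $S\times \BP^1$ and equal $1$ on $S\times \infty$. Two maps are
identified if they agree on a smaller neighborhood.

\medskip

The complements of the zero loci of monic polynomials in $\CO(S)[t]$ are cofinal among such neighborhoods. In
particular, these neighborhoods are schematically dense, so an extension of $g\in \CG(S)$ to a larger open set is
unique if it exists.

\medskip

Let $\CK_N(S)\subset \CG(S)$ be the subgroup of maps that extend to a neighborhood of $S\times 0$ and are congruent to
$1$ modulo $t^N$. Define a set-valued prestack $\CQ$ by
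$$\CQ(S):=\CG(S)/\CK_N(S).$$

\sssec{}

By (D2), \thmref{t:germs} is the combination of the next two statements.

\begin{prop} \label{p:unif}
The prestacks $[\Gr^N]$ and $\CQ$ have isomorphic fppf sheafifications.
\end{prop}

\begin{thm} \label{t:const}
For any DG category $\bE$, the pullback functor $\bE\to \Dmod(\CQ;\bE)$ is an equivalence.
\end{thm}

We prove \propref{p:unif} now, by embedding both sides in one sheaf and comparing the images. \thmref{t:const} is
proved in \secref{s:key}.

\sssec{}

In both proofs $U\subset G$ denotes the big Bruhat cell. We identify it with an open subset of an affine space
$\BA^d$ so that $1\in G$ corresponds to $0$.

\ssec{Two embeddings}

\sssec{}

Let $\Germ(S)$ be the set of triples $(\CP,\alpha,\epsilon)$, where $\CP$ is a $G$-bundle on an open neighborhood $V$
of $S\times x_0$ in $S\times X$, $\alpha$ is a section of $\CP$ over an open subset that is dense in every fiber of
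$V\to S$, and $\epsilon$ is a section over $S\times (N\cdot x_0)$. Triples are taken up to isomorphism and up to
shrinking both open sets.

\medskip

A point of $\Gr^N_{\ul{y}}$ defines an element of $\Germ(S)$, which the faces and degeneracies do not change. So we get
a map $[\Gr^N]\to \Germ$.

\begin{lem} \label{l:first}
The map $[\Gr^N]\to \Germ$ becomes a monomorphism after Zariski sheafification.
\end{lem}

\begin{proof}
Zariski sheaves of spaces on a test scheme are hypercomplete \cite[Sect.~7.2]{Lu}, so we can argue on stalks. Let $T$
be the spectrum of a local ring of a test scheme, with closed point $\tau$. The stalk of $[\Gr^N]$ is the realization
of the bisimplicial set $\Gr^N_{n,p}(T)$. We must show that it is discrete and injects into the stalk of $\Germ$.

\medskip

Call $y\in X(T)$ \emph{near} if $y(\tau)=x_0$, and \emph{far} otherwise. Since $T$ is local, near points are disjoint
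from far ones. In a tuple $(\ul{x}_1,\dots,\ul{x}_n,\ul{y})\in \CR_n(T)$, each $\ul{x}_i$ is disjoint from $x_0$, and so
consists of far points. Write $\ul{y}=\ul{x}_{n+1}\sqcup \ul{y}^{\on{near}}$, where $\ul{x}_{n+1}$ is the far part of
$\ul{y}$. Factorization gives a decomposition of bisimplicial sets
$$\Gr^N_{n,p}(T)=B_{n,p}\times C_p,$$
where:

\begin{itemize}

\item $B_{n,p}$ is the set of $p$-chains of disjoint tuples $(\ul{x}_1,\dots,\ul{x}_{n+1})$ of far subsets, together
with a point of $\prod_i \Gr_{\ul{x}_i}(T)$ for the smallest tuple in the chain;

\item $C_p$ is the set of $p$-chains of near subsets $\ul{y}\ni x_0$, together with a point of $\Gr^N_{\ul{y}}(T)$ for
the smallest subset in the chain.

\end{itemize}

For each $p$, the simplicial set $B_{\bullet,p}$ is contractible, since appending $\ul{x}_{n+2}=\emptyset$ is an extra
degeneracy. So the stalk is the realization of $C_\bullet$, which is the colimit in spaces
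$$\colim_{\ul{y}\ \text{near}}\, \Gr^N_{\ul{y}}(T).$$
This colimit is filtered, hence discrete.

\medskip

Finally, let $\ul{y}$ be near, and suppose that two points of $\Gr^N_{\ul{y}}(T)$ are isomorphic over a neighborhood $V$
of $T\times x_0$. Since $T$ is local, $V$ contains the graph of $\ul{y}$. Off this graph the two bundles are identified
by their sections $\alpha$. These two identifications glue, so the two points are equal.
\end{proof}

\sssec{}

Choose an \'etale map $\phi$ from a neighborhood of $x_0$ in $X$ to $\BA^1\subset \BP^1$, with $\phi(x_0)=0$. Define
\begin{equation} \label{e:G to germ}
\CG\to \Germ, \qquad g\mapsto \phi^*(\CP^0,g^{-1},1),
\end{equation}
where $\CP^0$ is the trivial bundle.

\begin{lem} \label{l:second}
The map \eqref{e:G to germ} induces a monomorphism $\CQ\to \Germ$.
\end{lem}

\begin{proof}
An isomorphism between the germs attached to $g_1$ and $g_2$ must be left multiplication by
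$(g_2^{-1}g_1)\circ \phi$. So it exists if and only if this map extends to a neighborhood of $S\times x_0$ and equals
$1$ on $S\times (N\cdot x_0)$. Now $G$ is affine, and regularity of a rational function can be checked after a
faithfully flat pullback. Since $\phi$ is \'etale, the condition is equivalent to $g_2^{-1}g_1\in \CK_N(S)$.
\end{proof}

\ssec{Proof of \texorpdfstring{\propref{p:unif}}{the proposition}}

By Lemmas \ref{l:first} and \ref{l:second}, both sheafifications are subsheaves of the fppf sheafification of $\Germ$.
It remains to show that a germ locally comes from some $\Gr^N_{\ul{y}}$ if and only if it locally comes from $\CG$. We
work near a closed point $\tau\in S$, and shrink $S$ around $\tau$ as needed.

\sssec{}

We first reduce to $(X,x_0)=(\BP^1,0)$ and $\phi=t$. Discarding far points does not change a germ. So, on either curve,
we need only consider subsets $\ul{y}$ all of whose elements pass through the marked point at $\tau$.

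\medskip

Let $\ul{y}$ be such a subset for $X$. Consider the divisors $D:=\sum_y \on{Graph}_y$ and
$D':=\sum_y \on{Graph}_{\phi(y)}$. Both are finite and flat over $S$, and $\phi:D\to D'$ is an isomorphism over $\tau$.
So it is an isomorphism after shrinking $S$. Since $\phi$ is \'etale, $D$ is then open in $\phi^{-1}(D')$. Hence $D$ has
an open neighborhood $V$, in the domain of $\phi$, in which it is the entire preimage of $D'$.

\medskip

By gluing, restriction to $V$ and pullback along $\phi$ identify $\Gr^N_{\ul{y}}(S)$, formed on $X$, and
$\Gr^N_{\phi(\ul{y})}(S)$, formed on $\BP^1$, with one and the same set. Namely, this is the set of triples on $V$ with
$\alpha$ defined off $D$. Moreover, \'etale-locally near $\tau$, every subset of the above kind for $\BP^1$ has the form
$\phi(\ul{y})$.

\medskip

Thus the germs coming from $\Gr^N$ on $X$ are, locally, exactly the pullbacks of those coming from $\Gr^N$ on $\BP^1$.
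The same holds for $\CG$ by definition. So we may assume that $X=\BP^1$.

\sssec{}

An element $g\in \CG(S)$ is regular off the zero locus of a monic polynomial $f$. After a finite flat cover of $S$, the
polynomial $f$ splits into linear factors. Then $(\CP^0,g^{-1},1)$ is a point of $\Gr^N_{\ul{y}}$, where $\ul{y}$
consists of $0$ and the roots of $f$.

\sssec{} \label{sss:DS}

For the converse we use \cite[Theorem 1]{DS}: a $G$-bundle on the product of $S$ with a smooth connected projective
curve admits a reduction to a Borel subgroup after a surjective \'etale base change on $S$.

\medskip

Let $(\CP,\alpha,\epsilon)\in \Gr^N_{\ul{y}}(S)$, with all elements of $\ul{y}$ passing through $0$ at $\tau$. After
shrinking $S$, the section $\alpha$ is regular along $S\times \infty$. We may assume that $\CP$ has a Borel reduction.

\medskip

Let $A$ be the semi-local ring of $S\times \BP^1$ at the two points $(\tau,0)$ and $(\tau,\infty)$. Let $\ol{A}$ be its
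quotient defined by the divisor $S\times (N\cdot 0+\infty)$. A Borel subgroup is an iterated extension of copies of
$\BG_m$ and $\BG_a$, so we can trivialize $\CP$ over $\Spec(A)$. The pair $(\epsilon,\alpha|_{S\times \infty})$ then
becomes an element $\gamma\in G(\ol{A})$.

\medskip

Since $G$ is irreducible, some translate $U'$ of $U$ contains the values of $\gamma$ at both closed points, so that
$\gamma\in U'(\ol{A})$. Regard $U'$ as an open subset of $\BA^d$, and lift the coordinates of $\gamma$ to $A$. The lift
lies in $U'(A)$, because this can be checked at the two closed points.

\medskip

After shrinking $S$, we have thus found a section $\beta$ of $\CP$ near $S\times \{0,\infty\}$ that agrees with
$\epsilon$ on $S\times (N\cdot 0)$ and with $\alpha$ on $S\times \infty$. Write $\beta=\alpha\cdot g$. Then
$g\in \CG(S)$, and $\beta$ identifies the germ of $(\CP,\alpha,\epsilon)$ with that of $(\CP^0,g^{-1},1)$. \qed

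\section{Proof of \texorpdfstring{\thmref{t:const}}{constancy}: the key substitution} \label{s:key}

In this section we carry out the argument outlined in the Introduction. Let $\pi:\CG\to \CQ$ be the projection, and let
$\iota:\pt\to \CQ$ be the base point $\pi(1)$.

\ssec{Two homotopies}

\begin{lem} \label{l:p ff}
The functor $\pi^!:\Dmod(\CQ;\bE)\to \Dmod(\CG;\bE)$ is fully faithful.
\end{lem}

\begin{proof}
Let $g\in \CK_N(S)$ and $\lambda\in \CO(S)$. Since $N\geq 1$, the map $g$ equals $1$ on $S\times \{0,\infty\}$. So near
these two sections it takes values in $U\subset \BA^d$. The scalar multiple $\lambda\cdot g$, formed in $\BA^d$, also
takes values in $U$ near these sections, and it again belongs to $\CK_N(S)$. This defines a map
$\BA^1\times \CK_N\to \CK_N$ that is the identity at $\lambda=1$ and constant at $\lambda=0$.

\medskip

For objects $e,e'$ of any DG category, the functor $\CZ\mapsto \CHom(e_\CZ,e'_\CZ)$ inverts the projections
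$\BA^1\times \CZ\to \CZ$. Hence it inverts $\CK_N\to \pt$. Taking the category to be $\Dmod(S)\otimes \bE$, we see that
pullback along $S\times \CK_N\to S$ is fully faithful.

\medskip

The base change of $\pi$ to any test scheme $S\to \CQ$ has this form. So $\pi^!$ is a limit of fully faithful functors.
\end{proof}

\begin{lem} \label{l:subst}
There is a map $h:\BA^1\times \CG\to \CG$ such that:
\begin{itemize}
\item[(i)] $h(0,g)=g$;
\item[(ii)] $h(s,1)=1$;
\item[(iii)] $h$ maps $\BG_m\times \CG$ into $\CK_N$.
\end{itemize}
\end{lem}

\begin{proof}
Let $s\in \CO(S)$, and put $\psi_s(t):=t+s\cdot t^{-N}$. In terms of $u=1/t$, we have
$$\frac{1}{\psi_s}=\frac{u}{1+s\cdot u^{N+1}}=\frac{t^N}{t^{N+1}+s}.$$
The middle expression shows that $\psi_s$ is a morphism to $\BP^1$ near $S\times \infty$, equal to $\infty$ on that
section. Hence $h(s,g):=g\circ \psi_s$ is a well-defined element of $\CG(S)$, and (i) and (ii) hold.

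\medskip

Now let $s$ be invertible. The last expression shows that $\psi_s$ is also a morphism near $S\times 0$, and that it
equals $\infty$ modulo $t^N$. Since $g$ is regular along $S\times \infty$ with value $1$, the map $g\circ \psi_s$ is
regular along $S\times 0$ and congruent to $1$ modulo $t^N$. This is (iii).
\end{proof}

\ssec{Specialization of sections}

\sssec{}

Consider the embeddings $j:\BG_m\to \BA^1$ and $i:\{0\}\to \BA^1$, and the exact triangle
$$j_!(\omega_{\BG_m})\to \omega_{\BA^1}\to \delta_0[2], \qquad \delta_0:=i_*(k).$$
Since $\on{Ext}^2(\delta_0,\delta_0)=0$, the counit $\delta_0\to \omega_{\BA^1}$ lifts to a map
$\nu:\delta_0\to j_!(\omega_{\BG_m})$. We fix such a lift.

\sssec{}

Let $\bE'$ be a DG category, $c\in \bE'$ and $\CF\in \Dmod(\BA^1)\otimes \bE'$. Define $\on{sp}$ to be the composition
\begin{multline*}
\CHom(\omega_{\BG_m}\boxtimes c,j^!(\CF))\simeq \CHom(j_!(\omega_{\BG_m})\boxtimes c,\CF)\\
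\xrightarrow{\nu}\CHom(\delta_0\boxtimes c,\CF)\simeq \CHom(c,i^!(\CF)).
\end{multline*}
No finiteness assumption on $\CF$ is needed for the first isomorphism. Indeed, $j_!(\omega_{\BG_m})$ is compact, so
$\CHom(j_!(\omega_{\BG_m}),-)\simeq \CHom(\omega_{\BG_m},j^!(-))$ is an isomorphism of colimit-preserving functors
$\Dmod(\BA^1)\to \Vect$, and it can be tensored with $\bE'$.

\medskip

By construction:

\begin{itemize}
\item[(S1)] For $m\in \CHom(\omega_{\BA^1}\boxtimes c,\CF)$, we have $\on{sp}(j^!(m))=i^!(m)$.
\item[(S2)] The map $\on{sp}$ is functorial in $\bE'$.
\end{itemize}

We will use these properties only at the level of cohomology groups.

\ssec{Global sections and the fiber at the base point}

\begin{prop} \label{p:fiber}
For $e\in \bE$ and $\CF\in \Dmod(\CQ;\bE)$, restriction to the base point is an isomorphism
$$\CHom(e_\CQ,\CF)\xrightarrow{\sim} \CHom(e,\iota^!(\CF)).$$
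\end{prop}

\begin{proof}
For a prestack $\CZ$ over $\CQ$, let $\Gamma(\CZ)$ be the cohomology of $\CHom(e_\CZ,\CF|_\CZ)$, where $\CF|_\CZ$ is the
$!$-pullback. This is a contravariant functor of $\CZ$. We need to show that $\iota^!:\Gamma(\CQ)\to \Gamma(\pt)$ is
bijective. It factors as
$$\Gamma(\CQ)\xrightarrow{\pi^!}\Gamma(\CG)\xrightarrow{1^!}\Gamma(\pt),$$
and $\pi^!$ is bijective by \lemref{l:p ff}.

\medskip

Regard $\BA^1\times \CG$ as a prestack over $\CQ$ via $\pi\circ h$. By \lemref{l:subst}(iii), the projection
$\BG_m\times \CG\to \pt$ is a map over $\CQ$. Using \lemref{l:subst}(i), and taking $\bE'=\Dmod(\CG;\bE)$, we obtain a map
$$\rho:\Gamma(\pt)\to \Gamma(\BG_m\times \CG)\xrightarrow{\on{sp}}\Gamma(\{0\}\times \CG)=\Gamma(\CG).$$

Let $m\in \Gamma(\CQ)$. The pullback of $\iota^!(m)$ to $\BG_m\times \CG$ is the restriction of
$(\pi\circ h)^!(m)\in \Gamma(\BA^1\times \CG)$. So (S1) gives
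$$\rho(\iota^!(m))=\pi^!(m).$$
Hence $\iota^!$ is injective.

\medskip

Now let $v\in \Gamma(\pt)$. By (S2), $1^!(\rho(v))$ is the specialization of the pullback of $v$ to
$\BG_m\times \{1\}$. By \lemref{l:subst}(ii), the projection $\BA^1\times \{1\}\to \pt$ is a map over $\CQ$, so $v$ pulls
back to all of $\BA^1\times \{1\}$. So (S1) gives
$$1^!(\rho(v))=v.$$
Hence $1^!$ is surjective, and therefore so is $\iota^!$.
\end{proof}

\ssec{End of the proof}

\sssec{}

\propref{p:fiber} says that $e\mapsto e_\CQ$ is left adjoint to $\iota^!$, with invertible unit. To prove
\thmref{t:const}, it remains to show that $\iota^!$ is conservative.

\medskip

Suppose that $\iota^!(\CF)=0$. Any map from a test scheme $S$ to $\CQ$ has the form $\pi(g)$ with $g\in \CG(S)$. We must
show that $\pi(g)^!(\CF)=0$.

\sssec{}

Put $\bE':=\Dmod(S)\otimes \bE$, and let
$$\CF'\in \Dmod(S\times \CQ;\bE)\simeq \Dmod(\CQ;\bE')$$
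be the pullback of $\CF$. Then $\iota^!(\CF')=0$. By \propref{p:fiber} for $\bE'$, this is equivalent to the vanishing of
$\CHom(e'_\CQ,\CF')$ for all $e'\in \bE'$.

\medskip

Left translation by $g$ is an automorphism $\ell_g$ of $S\times \CQ$ over $S$. So it preserves the objects $e'_\CQ$,
which are pulled back from $S$. Therefore $\CHom(e'_\CQ,\ell_g^!(\CF'))=0$ for all $e'$. Applying \propref{p:fiber} once
more, we get
$$\pi(g)^!(\CF)=\iota^!(\ell_g^!(\CF'))=0.$$

This proves \thmref{t:const}, and with it Theorems \ref{t:germs} and \ref{t:ff}. \qed

\end{document}
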